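# A short inductive construction of simplicial complexes of large diameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Criado and Santos proved that for every $d$ there are infinitely many $n$ for which some strongly connected pure $(d-1)$-complex on $n$ vertices has diameter at least $(n/(d+2))^{d-1}-3$. We give a short, explicit proof by induction on $d$ that uses no outside results. It yields the stronger bound $2\lfloor n/(d+1)\rfloor^{d-1}$ for all $d\ge2$ and $n\ge 3(d+1)$.

## 1. Introduction

A *pure $(d-1)$-complex* is a family of $d$-element sets, called *facets*. Their $(d-1)$-element subsets are called *ridges*. Two facets are *adjacent* if their symmetric difference has size 2. The complex is *strongly connected* if the resulting graph on its facets is connected, and its *diameter* is the diameter of that graph. A *pseudo-manifold* (without boundary) is a strongly connected complex in which every ridge lies in exactly two facets.

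Let $H_s(n,d)$ be the maximum diameter of a strongly connected pure $(d-1)$-complex on $n$ vertices. Let $H_{pm}(n,d)$ be the same maximum over pseudo-manifolds.

### Previous results

Santos [9] showed that $H_s(n,d)\le\frac1{d-1}\binom n{d-1}$. The main theorem of Criado and Santos [5] says that the order $n^{d-1}$ is attained: for every $d$ there are infinitely many $n$ with
$$H_s(n,d)\ \ge\ \Big(\frac n{d+2}\Big)^{d-1}-3. \tag{1}$$
They deduced that, again for infinitely many $n$,
$$H_{pm}(n,d)\ \ge\ \Big(\frac n{2(d+2)}\Big)^{d-1}-1. \tag{2}$$
Their proof rests on the theorem that a linear recurrence over a finite field with primitive characteristic polynomial has maximal period. It also needs a primitive polynomial with no zero coefficient. They obtain one by counting primitive polynomials and applying a lower bound for Euler's function.

Later work improved the constant, for fixed $d\ge3$ and large $n$, by heavier methods.

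* Criado and Newman [4] came within a factor $O(d^2)$ of the upper bound, using the ergodic theorem for Markov chains and the Lovász Local Lemma.
* Bohman and Newman [3] determined $H_s$ and $H_{pm}$ asymptotically by the differential equations method. As noted in [7], the asymptotics of $H_s$ also follow from a colouring theorem of Dębski, Lonc and Rzążewski [6] and from a hypergraph matching theorem of Gould and Kelly.
* Glock, Parczyk, Rathke and Szabó [7] used iterative absorption to prove the best possible result, $H_s(n,d)=\big\lfloor\big(\binom n{d-1}-d\big)/(d-1)\big\rfloor$ for $n>n_0(d)$. The case $d=3$ had been settled for all $n$ by explicit constructions in [8].

The order $n^{d-1}$ can also be read off from work on the snake-in-the-box problem. Wojciechowski [10] constructed induced cycles of length at least $\lambda q^{d-1}$ in the Cartesian power $K_q^d$, for an absolute constant $\lambda>0$. This gives $H_s(dq,d)\ge\lambda q^{d-1}-2$.

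### What is new

We give a new proof of (1), in the following stronger form.

**Theorem 1.** *For all $d\ge2$ and $n\ge3(d+1)$,*
$$H_s(n,d)\ \ge\ 2\Big\lfloor\frac n{d+1}\Big\rfloor^{d-1}.$$
*In particular, $H_s(n,d)>2\big(\frac n{d+2}\big)^{d-1}$ for every $n\ge(d+1)^2$.*

For $d=1$, both (1) and (2) are trivial.

The contribution is the simplicity of the proof; for large $n$ the bounds in [3, 7] are better. Section 2 contains the whole argument, and it needs no finite fields, number-theoretic estimates or probability. The idea is to construct $m$ disjoint paths of facets at once. We cone them over $m$ new vertices and join them into one path that is $m$ times as long. Rotating the new vertices then gives $m$ disjoint copies of this path, so the step can be repeated.

Two ingredients are classical. The base case is Walecki's zigzag decomposition of a complete graph into paths (see [2]). Joining paths that lie in different layers is a familiar device in snake-in-the-box constructions, such as [1].

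For completeness, Section 3 deduces (2) by the doubling construction of [5], with a full proof.

## 2. Proof of Theorem 1

Write $A+x$ for $A\cup\{x\}$. If $P$ is a sequence of sets, then $P+x$ is the sequence obtained by adding $x$ to each of them.

Let $R$ and $S$ be $(d-1)$-sets. A *corridor from $R$ to $S$* is a sequence of distinct $d$-sets, its facets, such that

* two facets are adjacent if and only if they are consecutive;
* the first facet is the only one containing $R$, and the last is the only one containing $S$.

A corridor with $L$ facets is a strongly connected complex of diameter $L-1$.

Fix an integer $m\ge3$. Subscripts in this section are taken modulo $m$.

**Proposition 2.** *For every $d\ge2$, on a set of $(d+1)m$ vertices there are distinct $(d-1)$-sets $R_1,\dots,R_m$ and corridors $P_1,\dots,P_m$, no two sharing a facet, such that each $P_i$ runs from $R_i$ to $R_{i+1}$ and has more than $2m^{d-1}$ facets.*

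**Proof.** We use induction on $d$.

*Base case $d=2$.* Take the vertex set $\mathbb Z_{2m}\cup\{a_1,\dots,a_m\}$. Let $R_i=\{a_i\}$, and let $P_i$ consist of the $2m+1$ edges of the path
$$a_i,\ \ i,\ \ i+1,\ \ i-1,\ \ i+2,\ \ i-2,\ \ \dots,\ \ i+m,\ \ a_{i+1}\qquad(1\le i\le m).$$
The first and last edges have an endpoint congruent to $i$ modulo $m$. The endpoints of every other edge sum to $2i$ or $2i+1$ modulo $2m$. So each edge determines $i$, and no two of the paths share an edge.

*From $d$ to $d+1$.* Add new vertices $x_1,\dots,x_m$, and let $Q$ be the following sequence of $(d+1)$-sets:
$$P_1+x_1,\quad R_2+x_1+x_2,\quad P_2+x_2,\quad R_3+x_2+x_3,\quad\dots,\quad R_m+x_{m-1}+x_m,\quad P_m+x_m .$$
It consists of $m$ *blocks* $P_i+x_i$ separated by $m-1$ *connectors*, so it has more than $2m^d$ terms. Split each term into its *old part* and its *new part*, the latter consisting of the vertices $x_i$ in it. By the induction hypothesis,
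$$\text{different terms of $Q$ have different old parts.}\tag{$*$}$$

We claim that $Q$ is a corridor from $R_1+x_1$ to $R_1+x_m$. Two terms in the same block are adjacent exactly when they are consecutive. Any other two terms differ in both their old and their new parts. They are therefore adjacent exactly when the symmetric difference has size 1 in each part. This means that one term is a connector $R_i+x_{i-1}+x_i$, and the other lies in block $i-1$ or block $i$ and contains $R_i$. The only such terms are the last of block $i-1$ and the first of block $i$, which are the terms next to that connector. As for the ends, no connector contains $R_1$. Hence only the first term of $Q$ contains $R_1+x_1$, and only the last contains $R_1+x_m$. This proves the claim.

For $j=1,\dots,m$, obtain $P'_j$ by reversing $Q$ and replacing every $x_i$ by $x_{i+j}$. The sets $R'_j=R_1+x_j$ are distinct, and $P'_j$ is a corridor from $R'_j$ to $R'_{j+1}$.

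By $(*)$, a facet common to $P'_j$ and $P'_k$ must come from the same term of $Q$ in both. The new part of that term has the form $\{x_i\}$ or $\{x_{i-1},x_i\}$, and its $m$ rotations are all different because $m\ge3$. Hence $j=k$, which completes the induction. ∎

**Proof of Theorem 1.** Put $m=\lfloor n/(d+1)\rfloor\ge3$. The corridor $P_1$ has at most $n$ vertices and diameter at least $2m^{d-1}$.

We can make it use exactly $n$ vertices. If a corridor ends at $S$ and $w$ is an unused vertex, append the facet $S+w$, and take as the new end any $(d-1)$-subset of $S+w$ containing $w$.

Finally, if $n\ge(d+1)^2$, then $m\ge d+1$, and so $n<(d+1)(m+1)\le(d+2)m$. This gives the second statement. ∎

**Example.** For $m=3$ the paths of the base case are
$$a_1\,1\,2\,0\,3\,5\,4\,a_2,\qquad a_2\,2\,3\,1\,4\,0\,5\,a_3,\qquad a_3\,3\,4\,2\,5\,1\,0\,a_1 .$$
Cone them over $x_1,x_2,x_3$ respectively, and insert the triangles $a_2x_1x_2$ and $a_3x_2x_3$. The result is a corridor of 23 triangles on 12 vertices.

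## 3. Pseudo-manifolds

The construction in the next lemma is due to Criado and Santos [5].

**Lemma 3.** *Let $d\ge2$. If there is a corridor $F_1,\dots,F_L$ of $d$-sets on $n$ vertices with $L\ge2$, then $H_{pm}(2n,d)\ge L+1$.*

**Proof.** Let the corridor run from $S_0$ to $S_L$, and put $S_t=F_t\cap F_{t+1}$ for $0<t<L$. By the definition of a corridor, $S_0,\dots,S_L$ are distinct, and the only ones contained in $F_t$ are $S_{t-1}$ and $S_t$. Every other ridge of $F_t$ lies in no other facet. Write $F_t=S_{t-1}+p_t=S_t+q_t$, so that $p_t\ne q_t$. Choose distinct vertices $u\in S_0$ and $v\in S_L$.

Replace each vertex $w$ by two vertices $w^+$ and $w^-$. A *signing* of a set is obtained by choosing one of the two copies of each of its elements. Let $M$ have the following facets, arranged in levels:

* level $0$: the union of $\{u^+,u^-\}$ with any signing of $S_0\setminus\{u\}$;
* level $t$, for $1\le t\le L$: the signings of $F_t$ in which $p_t$ and $q_t$ have the same sign;
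* level $L+1$: the union of $\{v^+,v^-\}$ with any signing of $S_L\setminus\{v\}$.

A signing of $S_t$ lies in exactly two facets, one in level $t$ and one in level $t+1$, since in each of these levels the missing vertex and its sign are forced.

Any other ridge of $M$ contains both copies of $u$, or contains both copies of $v$, or is a signing of $F_t\setminus\{w\}$ with $w\ne p_t,q_t$. Such a ridge occurs in only one level, namely $0$, $L+1$ or $t$ respectively. There the missing vertex is determined and its sign is free, so this ridge also lies in exactly two facets.

Level $0$ is connected, as one can change one sign at a time. Every facet in a level $t\ge1$ contains a signing of $S_{t-1}$, so it has a neighbour in level $t-1$. Thus $M$ is a pseudo-manifold on $2n$ vertices. The levels of adjacent facets differ by at most 1, so its diameter is at least $L+1$. ∎

Applying Lemma 3 to the corridor from the proof of Theorem 1, on $n/2$ vertices, gives (2) in a stronger form.

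**Corollary 4.** *For every $d\ge2$ and every even $n\ge2(d+1)^2$,*
$$H_{pm}(n,d)\ >\ 2\Big(\frac n{2(d+2)}\Big)^{d-1}.$$
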